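# Toyama's theorem for infinitary rewriting: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toyama's theorem says that a disjoint union of confluent term rewriting systems is confluent. It fails in infinitary rewriting, where the known positive results assume left-linearity or terms of finite rank. We determine exactly when a disjoint union of infinitary systems is confluent, with neither assumption. Apart from a degenerate case, which we also settle, the union is confluent if and only if at most one summand has a collapsing rule and each summand stays confluent when one unused unary symbol is added. We characterise the latter property intrinsically. For normalising confluent systems it reduces to a syntactic test on left-hand sides. We also refute a conjecture of Kahrs on the modularity of convergence and answer his question on ω-convergence.

## 1. Introduction

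Terms may be infinite, and $s\twoheadrightarrow t$ denotes a strongly convergent reduction of any ordinal length, in the usual tree metric. A system is *confluent* if in every peak $u\twoheadleftarrow t\twoheadrightarrow v$ the terms $u,v$ have a common reduct. It is *collapsing* if some right-hand side is a variable. The union of systems with disjoint signatures is their *sum*, written $\oplus$.

### Previous results

For finite terms and reductions, a sum is confluent exactly when its summands are (Toyama [9]). Termination is not preserved by sums [10], but termination together with confluence is preserved for left-linear systems [11].

For infinitary rewriting, the best results on confluence known to me are Simonsen's [7, 8]:

- A finite sum of confluent systems need not be confluent, even if all are non-collapsing.
- A sum of confluent *left-linear* systems is confluent if and only if at most one is collapsing.
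- A finite sum of confluent non-collapsing systems is confluent on terms of *finite rank*, that is, terms with a bounded number of signature changes along their branches.

Simonsen also proved that strong convergence of all rewrite sequences is preserved by finite sums of left-linear systems. Kahrs [3] removed left-linearity from that result and proved that Cauchy convergence is modular for non-collapsing systems. We solve the corresponding unrestricted problem for confluence.

### New results

The *linearisation* $u^\circ$ of a term $u$ replaces its variable occurrences by distinct fresh variables. Let $\pi$ be the substitution that restores the original variables. Write
$$u\Rightarrow w\quad\text{if}\quad u^\circ\twoheadrightarrow w'\text{ for some }w'\text{ with }w'\pi=w .$$
Such a reduction may use non-left-linear rules, but it cannot use the fact that two variable occurrences of $u$ are equal. A *linear join* of $u,v$ is a term $w$ with $u\Rightarrow w$ and $v\Rightarrow w$.

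A system is **linearly confluent** if the ends of every peak have a linear join. It is **trivial** if, for every symbol $f$, the term $f(x_1,\dots,x_n)$ reduces to a variable or to a ground term. For example, a system with a constructor of positive arity is nontrivial.

**Theorem A.** *Let $T=\bigoplus_{i\in I}R_i$, where $I$ is any nonempty set.*

*(a) Suppose at least two summands are nontrivial. Then $T$ is confluent if and only if every $R_i$ is linearly confluent and at most one is collapsing.*

*(b) Suppose at most one summand is nontrivial, and left-hand sides are finite. Then $T$ is confluent if and only if every $R_i$ is confluent and at most one is collapsing.*

Finite left-hand sides are part of the standard definition [4], so the theorem covers all sums of standard systems. Everywhere except in (b) we allow both sides of a rule to be infinite, as in [2, 3].

**Theorem B.** *The following are equivalent for a system $R$.*

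1. *$R$ is linearly confluent.*
2. *$R\oplus S$ is confluent for every non-collapsing, linearly confluent $S$.*
3. *$R$ is confluent over its signature extended by one fresh unary symbol.*
4. *$R\oplus S$ is confluent for some nontrivial $S$.*

*Moreover, a sum is linearly confluent if and only if every summand is linearly confluent and at most one is collapsing.*

So Toyama's theorem fails for only two reasons: two summands collapse, or one summand does not survive the addition of a symbol.

Call a system *normalising* if every term reduces to a possibly infinite normal form. Following [3], call it *strongly convergent* if every transfinite rewrite sequence that is continuous at limits has finitely many steps at each depth. Call it *complete* if it is strongly convergent and confluent.

**Corollary C.** *A normalising confluent system is linearly confluent if and only if $l^\circ$ contains a redex for every rule $l\to r$. The sum of two nontrivial complete systems is complete if and only if both satisfy this condition.*

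The condition on left-hand sides is decidable for finitely many finite rules. Section 7 settles the two problems posed in [3, §11].

**Example.** Over the signature $\{E,a\}$ take
$$E(x,x)\to a,\qquad E(a,y)\to a,\qquad E(E(x,y),z)\to a .$$
No position can be contracted twice, so this system is strongly convergent. A reducible term has the form $D[s]$, where $D=E(x_1,\dots E(x_n,\Box)\dots)$ and $s$ is its outermost redex. All its reducts reduce to $D[a]$, so the system is complete.

However, $E(x,y)$ is irreducible. Add a unary symbol $h$. Then $M=E(h(M),h(M))$ reduces both to $a$ and to the normal form $N=E(h(N),h(a))$.

This example follows the pattern of Klop's non-left-linear counterexample [5]. Section 5 shows that *every* failure of linear confluence yields such a counterexample, whatever rules the nontrivial partner has. The replacement of foreign subterms by variables, used throughout, comes from the finitary theory [6, 9].

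## 2. Preliminaries

Symbols have finite arity. In a rule $l\to r$, the term $l$ is not a variable and contains every variable of $r$. The depth of a position $p$ is its length $|p|$. We write $u[s_p]_p$ for the result of putting $s_p$ at each variable position $p$ of $u$.

A *reduction* of length $\alpha$ is a sequence $(s_\beta)_{\beta\le\alpha}$, with a rewrite step from each $s_\beta$ to $s_{\beta+1}$, such that:

- $s_\lambda=\lim_{\beta<\lambda}s_\beta$ at every limit ordinal $\lambda\le\alpha$;
- there are finitely many steps at each depth.

The second condition is equivalent to the usual one, that depths tend to infinity at every limit $\lambda\le\alpha$. For convenience we allow *idle* steps, which do nothing and have no depth. They can always be deleted. A reduction involves only countably many variables, so we may enlarge the supply of variables freely.

Terms are *joinable* if they have a common reduct. They are *convertible* if they are related by the equivalence relation generated by $\twoheadrightarrow$. We use four standard consequences of the definition.

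- **(P1)** The relation $\twoheadrightarrow$ is transitive, is closed under contexts and substitutions, and creates no variables.
- **(P2)** Reductions at pairwise parallel positions, possibly infinitely many, combine into one reduction.
- **(P3)** If $t_0\twoheadrightarrow t_1\twoheadrightarrow\cdots$ and the $n$th reduction works at depths $\ge d_n$, where $d_n\to\infty$, then $t_0\twoheadrightarrow\lim t_n$.
- **(P4)** If $\lambda$ is a limit and $p$ is a position of $s_\lambda$, then from some $\beta<\lambda$ up to $\lambda$ no step has depth $\le|p|$. On this tail the symbols at depths $\le |p|$ are fixed, and $s_\beta|_p\twoheadrightarrow s_\lambda|_p$.

### Tops and aliens

Consider a sum of systems $R_i$ with signatures $\Sigma_i$. A term has *colour* $i$ if its root is in $\Sigma_i$. Variables have no colour. A term over a single $\Sigma_i$ is *pure*. If $R_i$ is non-collapsing, all reducts of a term of colour $i$ have colour $i$.

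The *$i$-aliens* of $s$ are its maximal subterms not of colour $i$. They may be variables. If $s$ does not have colour $i$, it is its own $i$-alien.

Fix $i$. Given a map $\chi$ from terms to variables, let $s^\chi$ result from replacing each $i$-alien $a$ by $\chi(a)$. When $\chi$ is constantly a fixed variable $\Box$, we write $\operatorname{top}_i(s)$ for $s^\chi$ and call the positions of $\Box$ *holes*.

A step is *inner* if it takes place within an $i$-alien, and *outer* otherwise. Since rules are pure, we have:

**(P5)** An outer step $s\to s'$ gives an $R_i$-step $s^\chi\to s'^\chi$ at the same position, for every $\chi$. Every $i$-alien of $s'$ is an $i$-alien of $s$.

A reduction is *$i$-tame* if no inner step turns an $i$-alien into a term of colour $i$.

**Lemma 2.1.** *Let $s\twoheadrightarrow s'$ be $i$-tame. Then every $i$-alien of $s'$ is a reduct of an $i$-alien of $s$. Suppose also that $\chi(a)=\chi(b)$ whenever $a,b$ are $i$-aliens occurring in the reduction and $a\twoheadrightarrow b$. Then the outer steps form a reduction $s^\chi\twoheadrightarrow s'^\chi$. In particular, $\operatorname{top}_i(s)\twoheadrightarrow\operatorname{top}_i(s')$.*

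*Proof.* Use induction on the length. Outer steps are covered by (P5). An inner step reduces one alien and leaves $s^\chi$ unchanged. At a limit $\lambda$, (P4) shows that an alien of $s_\lambda$ at $p$ is a reduct of an alien of $s_\beta$ at $p$, for all large $\beta<\lambda$. The two have the same image under $\chi$, so $s_\beta^\chi$ converges to $s_\lambda^\chi$. ∎

## 3. Linear confluence

**Lemma 3.1.**

1. *If $u\Rightarrow w$, there is a map $\varphi$ from the variable positions of $w$ to those of $u$ such that $u|_{\varphi(q)}=w|_q$, and $u[s_p]_p\twoheadrightarrow w[s_{\varphi(q)}]_q$ for all terms $s_p$.*
2. *The relation $\Rightarrow$ is transitive and contained in $\twoheadrightarrow$. A linearly confluent system is confluent, and any two convertible terms in it have a linear join.*
3. *A confluent left-linear system is linearly confluent.*

*Proof.* (1) Take $u^\circ\twoheadrightarrow w'$ with $w'\pi=w$. Let $\varphi(q)$ be the position in $u^\circ$ of the variable $w'|_q$, and substitute.

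(2) The inclusion follows by applying $\pi$. For transitivity, let $u^\circ\twoheadrightarrow w'$ and $w'\pi=w\Rightarrow w_2$. By (1), $w'$ reduces to a term whose image under $\pi$ is $w_2$.

Now assume linear confluence. If $u,v$ have linear join $w_1$ and $v,u'$ have linear join $w_2$, then a linear join of $w_1,w_2$ is one of $u,u'$. So having a linear join is an equivalence relation containing $\twoheadrightarrow$.

(3) Since $\pi$ maps variables to variables, a redex of a left-linear rule in $s\pi$ comes from a redex of $s$ at the same position. So every reduction from $u$ lifts to $u^\circ$, and $\Rightarrow$ equals $\twoheadrightarrow$. ∎

A variable is *essential* in a term if it occurs in every reduct. Let $R$ be confluent. Joining finitely many reducts shows that $f(x_1,\dots,x_n)$ has a reduct $c_f$ containing only its essential variables. If $R$ is also trivial, we take $c_f$ to be a variable or a ground term.

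**Lemma 3.2.** *Let $R$ be confluent, and suppose no $f(x_1,\dots,x_n)$ has two essential variables. Then $R$ is linearly confluent. This applies in particular if $R$ is confluent and trivial, and in that case every linear term reduces to a variable or a ground term.*

*Proof.* We first show that every linear term $s$ has a reduct with at most one distinct variable. Put $s_0=s$. If $s_k$ has root $f_k$ and $c_{f_k}$ contains $x_j$, let $s_{k+1}$ be the $j$th argument of $s_k$, and call the other arguments *side arguments of level $k$*. Then
$$s_k\twoheadrightarrow c_{f_k}[x_j:=s_{k+1}]. \tag{1}$$

If the sequence stops, its last term is a variable or reduces to a ground term. Composing the reductions (1) gives the required reduct. If $R$ is trivial, this reduct is a variable or ground.

If the sequence is infinite, each variable of $s$ lies in a side argument of exactly one level. Apply (1) from the top down, to all copies, for even $k$ only. The symbols $f_k$ with $k$ odd remain, so (P2) and (P3) apply. The resulting reduct has only variables of odd levels. Symmetrically, $s$ has a reduct with only variables of even levels. A common reduct of these two is ground.

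Now let $u\twoheadleftarrow t\twoheadrightarrow v$. Reduce $u^\circ,v^\circ$ to terms $u_1,v_1$ with at most one variable each, and let $w$ be a common reduct of $u_1\pi$ and $v_1\pi$. On each of $u_1,v_1$ the substitution $\pi$ is a renaming. Hence $w$ is a linear join of $u,v$. ∎

## 4. Sufficiency

**Proposition 4.1.** *If every $R_i$ is linearly confluent and at most one is collapsing, then $\bigoplus_iR_i$ is confluent.*

We first prove confluence for terms in which no layer can collapse. We then project all reductions onto such terms.

### 4.1 Clean terms

A *layer* of $s$ is a term $\operatorname{top}_i(s|_q)$, where $s|_q$ has colour $i$ and either $q$ is the root or the symbol directly above $q$ is outside $\Sigma_i$. A layer is *collapsible* if it reduces to $\Box$. A term is *clean* if it has no collapsible layer. Aliens of clean terms are clean.

**Lemma 4.2.** *Let $s$ be clean of colour $i$. Every reduction from $s$ is $i$-tame and ends in a clean term of colour $i$.*

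*Proof.* Consider a step $s\to s'$ in a layer of colour $j$ rooted at $q$. By (P5), $\operatorname{top}_j(s'|_q)$ is a reduct of that layer, so it cannot reduce to $\Box$. In particular $s'|_q$ still has colour $j$. Its aliens are aliens of $s|_q$, so all other layers of $s'$ are layers of $s$. Thus a step from a clean term preserves cleanness and colour. Applying this to aliens shows that the step is tame.

Let $\lambda$ be a limit, with $s_\beta$ clean for all $\beta<\lambda$. The colour is preserved by (P4). Take a layer of $s_\lambda$ of colour $j$ rooted at $q$. For large $\beta$, the position $q$ is also the root of a layer of $s_\beta$, and $s_\beta|_q\twoheadrightarrow s_\lambda|_q$. Every step of this reduction starts from a clean term of colour $j$, so it is $j$-tame. By Lemma 2.1, our layer is a reduct of a layer of $s_\beta$. Hence it is not collapsible. ∎

**Lemma 4.3.** *If every $R_i$ is linearly confluent, the sum is confluent on clean terms.*

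*Proof.* Let $\sim$ be the equivalence relation on clean terms generated by reductions between clean terms. Let $\chi$ assign distinct variables to its classes. We show that $s\sim s'$ implies that $s,s'$ are joinable.

By Lemma 4.2, either $s,s'$ are the same variable or they have the same colour $i$. In the second case, Lemmas 4.2 and 2.1 show that $s^\chi$ and $s'^\chi$ are convertible in $R_i$. Let $w$ be a linear join. It is not a variable, since otherwise $\operatorname{top}_i(s)$ would be collapsible. Lemma 3.1(1) gives
$$s\twoheadrightarrow w[a_q]_q,\qquad s'\twoheadrightarrow w[a'_q]_q,$$
where $a_q,a'_q$ are aliens of $s,s'$ with $\chi(a_q)=w|_q=\chi(a'_q)$. Thus $a_q\sim a'_q$.

Repeat the construction in parallel on all pairs $(a_q,a'_q)$. After $n$ rounds the two terms agree at depths less than $n$, and later rounds work at depths at least $n$. By (P2) and (P3), $s$ and $s'$ reduce to the same limit. ∎

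### 4.2 Removing collapsible layers

**Lemma 4.4.** *Suppose $R_c$ is linearly confluent and all other summands are non-collapsing. There is a map $\kappa$ from terms to clean terms such that $s\twoheadrightarrow\kappa(s)$, and such that $s\twoheadrightarrow s'$ implies $\kappa(s)\twoheadrightarrow\kappa(s')$.*

*Proof.* **Definition.** A collapsible layer $u$ has colour $c$. Linear confluence gives $u\Rightarrow\Box$, so $u^\circ$ reduces to the variable at some hole $p$. By confluence this hole is unique. Call it the *exit* of $u$. Then $u[a_q]_q\twoheadrightarrow a_p$ for all terms $a_q$.

Put $\kappa(x)=x$ for variables. If $s=u[a_q]_q$ has top layer $u$, put
$$\kappa(s)=\begin{cases}u[\kappa(a_q)]_q&\text{if $u$ is not collapsible,}\\ \kappa(a_p)&\text{if $u$ has exit $p$.}\end{cases}$$
The second clause is never used twice in succession, because $a_p$ does not have colour $c$. So the clauses define a term, and $s\twoheadrightarrow\kappa(s)$ by (P2) and (P3).

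Removing a layer of colour $c$ merges only layers of other colours. Hence $\kappa(s)$ is clean. We also have
$$\kappa(f(s_1,\dots,s_n))=f(\kappa(s_1),\dots,\kappa(s_n))\qquad(f\notin\Sigma_c). \tag{2}$$

**Single steps.** We project each step $s\to s'$ to a step, possibly idle, from $\kappa(s)$ to $\kappa(s')$. We use induction on the depth of the step.

Suppose the root of $s$ is outside $\Sigma_c$. By (2), a root step $l\sigma\to r\sigma$ projects to $l\sigma'\to r\sigma'$, where $\sigma'(x)=\kappa(\sigma(x))$. A step in an argument is projected within that argument.

Suppose $s$ has colour $c$ and the step is inner. The alien concerned keeps its colour, so the top layer is unchanged. If $\kappa$ discards that alien, the projection is idle. Otherwise use the projection of the step within the alien.

Suppose $s$ has colour $c$ and the step is outer. Choose $\chi$ injective on the aliens of $s$, so that $s^\chi\to s'^\chi$ by (P5). By confluence, either both or neither of $\operatorname{top}_c(s)$ and $\operatorname{top}_c(s')$ reduce to $\Box$.

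- If neither does, substituting $\kappa(a)$ for each $\chi(a)$ gives a step $\kappa(s)\to\kappa(s')$ at the same position.
- If both do, let $a,a'$ be the aliens at their exits, with $a'=s'$ if $\operatorname{top}_c(s')=\Box$. Then $s^\chi$ reduces to both $\chi(a)$ and $\chi(a')$. Confluence gives $a=a'$, so the projection is idle.

**Limits.** It remains to prove the following statement, by induction on $d$.

> For every reduction $(s_\beta)_{\beta\le\lambda}$ of limit length and all large $\beta<\lambda$, the terms $\kappa(s_\beta)$ and $\kappa(s_\lambda)$ agree at depths less than $d$, and the projection of step $\beta$ is idle or has depth at least $d$.

The case $d=0$ is vacuous. Assume the statement for $d$, and pass to a tail without root steps.

If the root is a variable, there is nothing to prove. If it is a symbol outside $\Sigma_c$, apply (2) and the induction hypothesis to the finitely many arguments. This gives the statement for $d+1$.

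Otherwise the tail is $c$-tame. Put $u_\beta=\operatorname{top}_c(s_\beta)$. Then $u_\beta\twoheadrightarrow u_\lambda$, so by confluence either all these layers are collapsible or none is.

If none is, pass to a tail without steps at depths $\le d$. Outer steps then project to depths greater than $d$. So do non-idle projections of steps in aliens rooted at depths greater than $d$. Finitely many alien positions remain, all of positive depth, and the induction hypothesis applies at each.

If all are collapsible, let $p$ be the exit of $u_\lambda$, and pass to a tail without steps at depths $\le|p|$. Then $p$ is a hole of every $u_\beta$, and all outer steps are parallel to it. Putting a fresh variable $y$ in this hole alone therefore turns $u_\beta\twoheadrightarrow u_\lambda$ into another valid reduction, whose last term reduces to $y$. If the exit of $u_\beta$ were not $p$, its first term would also reduce to $\Box$, contrary to confluence.

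So the exit is constantly $p$. Thus $\kappa(s_\beta)=\kappa(s_\beta|_p)$ on this tail, including at $\lambda$, and the projected steps are those of the reduction at $p$. That reduction has its root outside $\Sigma_c$, and for this case we have already proved the statement for $d+1$. ∎

*Proof of Proposition 4.1.* Choose $c$ so that all other summands are non-collapsing. A peak $s_1\twoheadleftarrow s\twoheadrightarrow s_2$ projects to $\kappa(s_1)\twoheadleftarrow\kappa(s)\twoheadrightarrow\kappa(s_2)$. This is joinable by Lemma 4.3, and $s_j\twoheadrightarrow\kappa(s_j)$ for $j=1,2$. ∎

## 5. Necessity

The first lemma is known; see [4, 8].

**Lemma 5.1.** *If a sum is confluent, then so is the sum of any subfamily, and at most one summand is collapsing.*

*Proof.* Reductions from a term over the signature of a subfamily stay within that subfamily. This gives the first assertion.

Suppose two summands have collapsing rules, with left-hand sides $l_1,l_2$. Let $C_j(s)$ be $l_j$ with every variable replaced by $s$, so that $C_j(s)\to s$. The term $M=C_1(C_2(M))$ reduces to both $C_1(C_1(\cdots))$ and $C_2(C_2(\cdots))$. These are ground pure terms of different colours, and have no common reduct. ∎

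**Proposition 5.2.** *If $R\oplus S$ is confluent and $S$ is nontrivial, then $R$ is linearly confluent.*

To prove this we need a way to show that terms of infinite rank are not joinable, without knowing the rules.

### 5.1 A separation lemma

A *scheme* is a set of variables, called *nodes*, each with a colour ($R$ or $S$) and a *body*. We require that:

- the body $t_n$ of a node $n$ is a pure term of the colour of $n$;
- $t_n$ does not reduce to a variable;
- all nodes occurring in $t_n$ have the other colour.

Variables that are not nodes are *parameters*. Since no body is a variable, the equations $n=t_n$ have a unique solution $n\mapsto[\![n]\!]$ in terms without nodes.

A relation $\rho$ on nodes is a *matching* if, whenever $n\mathrel\rho m$, there are reducts of $t_n$ and $t_m$ that are identical except at positions where both have nodes, and the two nodes at every such position are $\rho$-related. The union $\approx$ of all matchings is a symmetric matching. Nodes related by $\approx$ are *similar*.

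**Lemma 5.3.** *Suppose no body contains two distinct similar nodes. If $[\![n]\!]$ and $[\![m]\!]$ are joinable in $R\oplus S$, then $n\approx m$.*

*Proof.* Write $\twoheadrightarrow_\alpha$ for reduction of length at most $\alpha$. An *$\alpha$-filling* of a pure term replaces each occurrence of each node $m$ by some $s$ with $[\![m]\!]\twoheadrightarrow_\alpha s$. Different occurrences may receive different terms. We prove by induction on $\alpha$:

$(*_\alpha)$ For all $n$, if $[\![n]\!]\twoheadrightarrow_\alpha s$, then $s$ is an $\alpha$-filling of a reduct of $t_n$.

First note two consequences of $(*_\alpha)$.

(i) *If $[\![n]\!]\twoheadrightarrow_\alpha s$, then $s$ has the colour of $n$.* Indeed, no reduct of $t_n$ is a variable.

(ii) *If $[\![n]\!]\twoheadrightarrow_\alpha s$ and $[\![m]\!]\twoheadrightarrow_\alpha s$, then $n\approx m$.* Indeed, $s$ is an $\alpha$-filling of reducts $w$ of $t_n$ and $w'$ of $t_m$. By (i), the node positions of both $w$ and $w'$ are exactly the positions of the non-variable aliens of $s$. Elsewhere $w$ and $w'$ agree. At a node position $p$, the solutions of both nodes reduce to $s|_p$ in at most $\alpha$ steps. So the pairs $(n,m)$ satisfying the hypothesis of (ii) for some $s$ form a matching.

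Assume $(*_\beta)$ for all $\beta<\alpha$, and let $(s_\beta)_{\beta\le\alpha}$ be a reduction from $[\![n]\!]$. We construct a reduction $(w_\beta)_{\beta\le\alpha}$ from $t_n$ such that $s_\beta$ is a $\beta$-filling of $w_\beta$. Each of its steps will be idle or at the position of the corresponding given step.

If step $\beta$ is idle or lies within a term replacing a node, put $w_{\beta+1}=w_\beta$.

Otherwise it applies a rule $l\to r$ at a function position $q$ of $w_\beta$. By (i) for $\beta$, all function symbols of $l$ are matched within $w_\beta$. Consider two occurrences of one variable in $l$. The corresponding subterms of $w_\beta$ have a common $\beta$-filling. By (i), they differ at most in their nodes. By (ii), corresponding nodes are similar. These nodes all occur in $t_n$, so corresponding nodes are equal by hypothesis. Thus $w_\beta|_q$ is an instance of $l$. Contracting it gives $w_{\beta+1}$, of which $s_{\beta+1}$ is a filling as required.

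At a limit $\lambda$, the terms $w_\beta$ converge to some $w_\lambda$, since there are finitely many steps at each depth. If $w_\lambda$ has a node $m$ at $p$, then (P4) gives
$$[\![m]\!]\twoheadrightarrow_\beta s_\beta|_p\twoheadrightarrow s_\lambda|_p$$
for large $\beta<\lambda$. The second reduction uses only steps between $\beta$ and $\lambda$, so the total length is at most $\lambda$. At all other positions of $w_\lambda$, its symbols agree with those of $s_\lambda$.

This proves $(*_\alpha)$ for all $\alpha$, and the lemma follows from (ii). ∎

### 5.2 Proof of Proposition 5.2

By Lemma 5.1, $R$ and $S$ are confluent and not both collapsing. Suppose $R$ has a peak $u\twoheadleftarrow t\twoheadrightarrow v$ with no linear join.

**A pairing operation.** By Lemma 3.2, some $R$-symbol $f$ has two essential arguments. Write $f(a,b)$ for $f$ with $a,b$ in these places and fixed, distinct, fresh parameters in the others.

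Since $S$ is nontrivial, some $g(x_1,\dots,x_n)$ reduces neither to a variable nor to a ground term. As $c_g$ is not ground, $g$ has an essential argument. Write $g(a)$ with the same convention, and put
$$\langle a,b\rangle=g(f(a,b)).$$

**Preparing the peak.** If both $u^\circ$ and $v^\circ$ reduced to variables, confluence would give a linear join. So we may assume that $u^\circ$ does not. If $v^\circ$ does, then $v\Rightarrow x$ for some variable $x$. In that case replace $v$ by $x$; the peak still has no linear join. Call this the *exceptional case*. In it $R$ is collapsing, so $S$ is not.

**The scheme.** The idea is to give each variable occurrence its own code, in such a way that two codes can become equal only after the peak has been joined.

Number the variable occurrences of $u$ and $v$ by distinct natural numbers $k$, and let $y_k$ be the variable at occurrence $k$. Let $z$ be a fresh parameter. Put $\delta(k,j)=1$ if $j=k$, and $\delta(k,j)=0$ otherwise. For $e\in\{0,1\}$ and $j\in\mathbb N$, take the equations
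$$
\begin{aligned}
U&=u[X_k]_k, & V&=v[X_k]_k,\\
B_0&=g(U), & B_1&=g(V),\\
A_e&=\langle z,B_e\rangle, & L_{k,j}&=\langle A_{\delta(k,j)},L_{k,j+1}\rangle,\\
X_k&=\langle y_k,L_{k,0}\rangle .
\end{aligned}
$$
An equation $n=\langle a,b\rangle$ abbreviates $n=g(n')$ and $n'=f(a,b)$, with an auxiliary node $n'$. The nodes $U,V$ and the auxiliary nodes have colour $R$. All others have colour $S$.

In the exceptional case, let $k_0$ be the number of the single occurrence that forms $v$. Omit $V$, and give $B_1$ the body $g(g(X'_{k_0}))$. This does not reduce to a variable, because $S$ is non-collapsing.

In both cases we have a scheme, and $[\![B_1]\!]=g(v[\,[\![X_k]\!]\,]_k)$.

**Similar nodes.** Suppose $n\approx m$. A parameter essential in $t_n$ must occur in $t_m$. A node essential in $t_n$ must be similar to a node of $t_m$. Consequently, if nodes defined as $\langle a,b\rangle$ and $\langle a_1,b_1\rangle$ are similar, each of $a,b$ is equal (if a parameter) or similar (if a node) to one of $a_1,b_1$. We deduce four facts.

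1. *If $X_k\approx X_{k'}$, then $y_k=y_{k'}$ and $L_{k,0}\approx L_{k',0}$.* This is immediate.

2. *$B_0\not\approx B_1$.* Otherwise, in the ordinary case, $U\approx V$. Their bodies are linearisations of $u$ and $v$. By fact 1, their matching reducts become equal under $X_k\mapsto y_k$. This gives a linear join of $u,v$, a contradiction. In the exceptional case we would have $U\approx X'_{k_0}$. This is impossible, since $y_{k_0}$ is essential in the body of $X'_{k_0}$ and absent from the body of $U$.

3. *$A_0\not\approx A_1$, and $A_e\not\approx L_{k,j}$.* The first statement follows from fact 2. The second holds because neither component of $L_{k,j}$ is $z$.

4. *If $X_k\approx X_{k'}$, then $k=k'$.* By fact 3, $L_{k,j}\approx L_{k',j}$ implies both $\delta(k,j)=\delta(k',j)$ and $L_{k,j+1}\approx L_{k',j+1}$. Starting from fact 1, induction gives $\delta(k,j)=\delta(k',j)$ for all $j$.

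Only the bodies of $U$, $V$ and the $L'_{k,j}$ can contain more than one node. By facts 3 and 4, Lemma 5.3 applies. By fact 2, $[\![B_0]\!]$ and $[\![B_1]\!]$ are not joinable.

**A common ancestor.** Define terms $B,L$ and a substitution $\theta$ on the variables of $t$ by the guarded equations
$$B=g(t\theta),\qquad \theta(x)=\langle x,L\rangle,\qquad L=\langle\langle z,B\rangle,L\rangle .$$
Then $B\twoheadrightarrow g(u\theta)$ and $B\twoheadrightarrow g(v\theta)$.

At variable occurrence $k$, these two terms contain the infinite list $L$, each entry of which is $\langle z,B\rangle$. Replacing $B$ in entry $j$ by $[\![B_{\delta(k,j)}]\!]$, for all $k$ and $j$, turns $g(u\theta)$ into $[\![B_0]\!]$ and $g(v\theta)$ into $[\![B_1]\!]$.

So reduce each such occurrence of $B$ to $g(u\theta)$ if $\delta(k,j)=0$, and to $g(v\theta)$ otherwise, and repeat inside the results. In round $n$ the occurrences are parallel and have depth at least $n$. By (P2) and (P3),
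$$[\![B_0]\!]\twoheadleftarrow B\twoheadrightarrow[\![B_1]\!].$$
This contradicts the confluence of $R\oplus S$. ∎

## 6. Proofs of the main results

**Theorem A(a).** Sufficiency is Proposition 4.1. For necessity, every summand has a nontrivial partner among the others. Apply Lemma 5.1 and Proposition 5.2. ∎

**Theorem A(b).** Necessity is Lemma 5.1. For sufficiency, name the indices so that $R_i$ is trivial for all $i\ne0$. There are two cases.

- *Case I: no $R_i$ with $i\ne0$ is collapsing.* Let $\mathcal A$ be the set of all terms not of colour $0$.
- *Case II: some $R_c$ with $c\ne0$ is collapsing.* It is linearly confluent by Lemma 3.2. By Lemma 4.4, it suffices to join peaks from clean terms. Let $\mathcal A$ be the set of clean terms not of colour $0$.

In both cases $\mathcal A$ is closed under reduction, and we need only join peaks whose source has all its $0$-aliens in $\mathcal A$.

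*Step 1: the sum is confluent on $\mathcal A$.* Variables are irreducible. Let $a\in\mathcal A$ have colour $i$. Its reducts also have colour $i$, and its top layer is not collapsible. By Lemma 3.2, the linearisation of that layer reduces to a ground $\Sigma_i$-term $e(a)$. Hence both $a$ and $\operatorname{top}_i(a)$ reduce to $e(a)$.

By confluence of $R_i$, it suffices to show that $a\twoheadrightarrow b$ makes $e(a)$ and $e(b)$ convertible in $R_i$. In Case II this follows from Lemmas 4.2 and 2.1.

In Case I every $c_f$ with $f\in\Sigma_i$ is ground, and every term with root $f$ reduces to it. Thus $e(a)$ is convertible with $c_f$, where $f$ is the root of $a$. A rule $f(\dots)\to f'(\dots)$ makes $c_f$ and $c_{f'}$ convertible. Since $a\twoheadrightarrow b$ has finitely many root steps, the claim follows.

Joinability is therefore an equivalence relation on $\mathcal A$, and any finitely many terms in one class have a common reduct. Let $\chi$ assign distinct variables to the classes. From now on, aliens are $0$-aliens.

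*Step 2: if the aliens of $s$ lie in $\mathcal A$ and $s^\chi\twoheadrightarrow w$, then $s\twoheadrightarrow s'$ for some $s'$ with aliens in $\mathcal A$ and $s'^\chi=w$.* We lift the reduction step by step.

Suppose the next step applies $l\to r$ at $q$. For a variable of $l$ with occurrences $q_1,\dots,q_k$, the subterms of the current term at $qq_1,\dots,qq_k$ have the same image under $\chi$. At each variable position of this image, reduce the $k$ corresponding aliens to a common reduct. Do this for every variable of $l$, using (P2), and then apply the rule at $q$. This is the only place where we use that $l$ is finite.

This block of steps works at or below $q$. So the concatenation of all blocks has finitely many steps at each depth, and it converges at limits. Let $p$ be a position of a limit term of the given reduction. By (P4), the blocks eventually leave the symbol at $p$ unchanged if $p$ is a function position, and the entire alien at $p$ unchanged if $p$ is a variable position. Hence the lifted limit has the required image, and its aliens lie in $\mathcal A$.

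*Step 3.* Take a peak $s_1\twoheadleftarrow s\twoheadrightarrow s_2$ with the aliens of $s$ in $\mathcal A$. Both reductions are $0$-tame. Indeed, by Lemma 2.1, a first non-tame step would take an element of $\mathcal A$ out of $\mathcal A$.

Thus $s_1^\chi\twoheadleftarrow s^\chi\twoheadrightarrow s_2^\chi$. Join this peak in $R_0$ and lift both sides by Step 2. The resulting terms have the same top and joinable corresponding aliens. By (P2), they are joinable. ∎

**Theorem B.** Let $H$ have one unary symbol and no rules. It is nontrivial, non-collapsing and linearly confluent. Proposition 4.1 shows that (1) implies (2). Taking $S=H$ shows that (2) implies (3) and that (3) implies (4). Proposition 5.2 shows that (4) implies (1).

For the last assertion, a sum $T$ is linearly confluent exactly when $T\oplus H$ is confluent. If $T\oplus H$ is confluent, Lemma 5.1 shows that each $R_i\oplus H$ is confluent and at most one $R_i$ is collapsing. The converse is Proposition 4.1. ∎

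Together with Lemmas 3.1(3) and 5.1, this recovers Simonsen's left-linear theorem.

**Corollary C.** Let $R$ be normalising and confluent.

Suppose every $l^\circ$ is reducible. Given $u$, reduce $u^\circ$ to a normal form $n$. If $n\pi$ contained an instance of a left-hand side $l$, then $n$ would contain an instance of $l^\circ$ and would be reducible. So $n\pi$ is normal, and $u\Rightarrow n\pi$. The ends of a peak have the same normal form, which is therefore a linear join.

Conversely, suppose some $l^\circ$ is irreducible, and let $n$ be the normal form of $l$. Then $n\ne l$, and each of $l,n$ is related by $\Rightarrow$ only to itself. So the peak $l\twoheadleftarrow l\twoheadrightarrow n$ has no linear join.

A strongly convergent system is normalising: rewrite as long as possible, taking limits, and the process must stop at a countable ordinal. It is also non-collapsing [3, §6.1]. The sum of two strongly convergent systems is strongly convergent [3, Theorem 10.1]. The second assertion now follows from Theorem A(a). ∎

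## 7. Kahrs's two problems

In this section, rewrite sequences need only be continuous at limits, as in [1, 3]. A system is *convergent* if every such sequence of limit length has a limit. It is *ω-convergent* if every sequence of length ω has a limit.

Kahrs [3, §11] conjectured that the sum of a convergent system and a strongly convergent system is convergent. He also asked whether ω-convergence can fail to be modular when a variable may occur infinitely often in a rule.

**Proposition 7.1.** *The conjecture is false.*

*Proof.* We adapt Toyama's counterexample to modularity of termination [10]. Let
$$R=\{F(x)\to x,\ F(x)\to A\},\qquad S=\{P(0,1,x,x,y,z)\to P(y,z,y,z,y,z)\}.$$

In $R$, steps on finite terms decrease size, and the only infinite term is $F(F(\cdots))$. A sequence of limit length is therefore constant. So $R$ is convergent.

In $S$, reduction never changes the root symbol of a term. After a root step, arguments 1 and 3 have the same root, as do arguments 2 and 4. A second root step would require the first two roots to be $0,1$ and the next two to be equal, which is impossible. So every sequence has at most one root step. By induction on depth, it has finitely many steps at each depth. Thus $S$ is strongly convergent.

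In the sum, let $s=P(F(0),F(1),F(0),F(1),F(0),F(1))$. Then
$$s\to^4P(0,1,A,A,F(0),F(1))\to s .$$
Repeating this cycle gives a sequence with no limit. ∎

**Proposition 7.2.** *There are non-collapsing ω-convergent systems whose sum is not ω-convergent.*

*Proof.* Fix $e:\mathbb N\to\mathbb N$ taking every value infinitely often. Write $[u_0,u_1,\dots]$ for the list $K(u_{e(0)},K(u_{e(1)},\dots))$. Let $R$ have the single rule
$$J(x_0,[x_0,x_1,\dots])\to J(x_2,[x_1,x_2,\dots]).$$
Let $S$ have constants $a_n$ and rules $a_{n+1}\to a_n$ for $n\in\mathbb N$. It has no infinite rewrite sequence. In the sum,
$$J(a_n,[a_n,\dots])\to J(a_{n+2},[a_{n+1},\dots])\to J(a_{n+1},[a_{n+1},\dots]).$$
Concatenating these reductions gives an ω-sequence with no limit.

It remains to show that $R$ is ω-convergent. A *forward chain* is an ω-sequence of $R$-terms joined by rewrite steps or idle steps. A *backward chain* is the same with all steps reversed. We show by induction on $d$ that, along every chain of either kind, the symbols at depths less than $d$ are eventually constant.

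The case $d=0$ is vacuous. Assume the claim for $d$. Root symbols never change. If a chain has finitely many root steps, apply the hypothesis to the arguments.

Otherwise, consider two consecutive root steps. Between them only finitely many entries of the list are rewritten. At both ends the list has the form $[v_0,v_1,\dots]$, with each $v_j$ occupying the same infinite set of places. So the list is the same at both ends, and each entry runs through a cycle. Repeating that cycle gives a chain. By the hypothesis, the symbols of the entry at depths less than $d$ do not change during the cycle.

Number the root steps in the direction of rewriting: by $n=0,1,\dots$ in a forward chain, and by $n=\dots,-2,-1$ in a backward chain. There are then terms $u_n$ such that step $n$ is
$$J(u_n,[u_n,u_{n+1},\dots])\to J(u_{n+2},[u_{n+1},u_{n+2},\dots]).$$
Between steps $n$ and $n+1$, the first argument undergoes a finite reduction $u_{n+2}\to^*u_{n+1}$.

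For a forward chain, these reductions form a backward chain through $u_1,u_2,\dots$. For a backward chain, they form a forward chain through $u_0,u_{-1},\dots$. In either case the hypothesis applies to the new chain. Hence the symbols at depths less than $d$ stabilise in the first argument and in each fixed entry of the list. Only finitely many entries are rooted at depths at most $d$, so the claim holds for $d+1$. ∎
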